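\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aux}{\mathsf{aux}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\HC}{\textsc{Hamiltonian Cycle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\begin{document}

\title{The exponent of Hamiltonian Cycle on graphs of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that \HC{} can be solved in time $f(k)\cdot n^{k+1}\log^{O(1)}n$ on $n$-vertex graphs of clique-width at most $k$, without being given a $k$-expression. The algorithm of Bergougnoux, Kant\'e and Kwon (Algorithmica 2020) has exponent $2k+5$ and requires a $k$-expression. We also prove that, for $k\ge 9$, no exponent below $k-3$ is possible unless the Primal Pathwidth SETH fails. Under this hypothesis, the optimal exponent is thus $k$ up to an additive constant.

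We replace $k$-expressions by binary trees whose nodes are charged through the rank of an alternating bilinear form. A node of cost $k$ can be processed by multiplying polynomials in $k$ variables. Unlike an optimal expression, an optimal tree can be found in fixed-parameter time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Clique-width}~\cite{CO00} measures how many labels are needed to assemble a graph by disjoint unions, relabelings, and complete joins between two labels. A construction with $k$ labels is a \emph{$k$-expression}. Every problem definable in MSO$_1$ is fixed-parameter tractable when such an expression is given~\cite{CMR00}. For \HC{} this is unlikely, as the problem is $\mathsf{W}[1]$-hard parameterized by clique-width~\cite{FGLS10}. The question is therefore how the exponent of $n$ depends on $k$.

Espelage, Gurski and Wanke~\cite{EGW01} obtained the exponent $O(k^2)$. Bergougnoux, Kant\'e and Kwon~\cite{BKK20} reduced it to $2k+5$: given a $k$-expression, their algorithm runs in time $k^{O(k)}n^{2k+5}\log n$. Bounds of the form $n^{O(k)}$ were later proved for fusion-width~\cite{CK23} and multi-clique-width~\cite{BCK26}, again with an expression in the input. For a different problem, counting perfect matchings, Curticapean and Marx~\cite{CM16} gave an $O(n^{k+1})$-time algorithm from a $k$-expression, together with a conditional lower bound.

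Requiring the expression is a real restriction. Balab\'an~\cite{Bal26} proved that it is $\mathsf{NP}$-complete to recognize graphs of clique-width at most $92$. Kwon~\cite{Kwon26} showed how to find a $2k$-expression in fixed-parameter time, which together with~\cite{BKK20} gives the exponent $4k+5$ when only the graph is given.

Fomin et al.~\cite{FGLSZ19} excluded the exponent $o(k)$ under the Exponential Time Hypothesis. Recent preprints refute that hypothesis~\cite{Ant26,Ope26}, so a lower bound needs another basis. We use the \emph{Primal Pathwidth SETH} of Lampis~\cite{Lam25}, of which we know no refutation. It asserts that, for every $\delta>0$, satisfiability of a CNF formula $\psi$, given with a path decomposition of width $p$ of its primal graph, cannot be decided in time $(2-\delta)^p|\psi|^{O(1)}$.

\bigskip
\paragraph{\bf Our Contribution and Approach}
We halve the exponent of~\cite{BKK20} and remove the need for an expression.

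\begin{theorem}\label{thm:main}
There are a computable function $f$ and an algorithm that, given $k\ge3$ and an $n$-vertex graph of clique-width at most $k$, solves \HC{} in time $f(k)\cdot n^{k+1}\log^{O(1)}n$. If a $k$-expression is also given, the running time is $k^{O(k)}\cdot n^{k+1}\log^{O(1)}n$.
\end{theorem}

The algorithm is deterministic, and the exponent of the logarithm is an absolute constant. The next theorem shows that little room is left.

\begin{theorem}\label{thm:lower}
Let $k\ge9$ and $\varepsilon>0$. If \HC{} can be solved in time $O(n^{k-3-\varepsilon})$ on $n$-vertex graphs given with a $k$-expression, then the Primal Pathwidth SETH is false.
\end{theorem}

We run a dynamic program on a \emph{layout}, a binary tree whose leaves are the vertices. Its states are those of~\cite{BKK20}: the number of missing edge ends in each neighborhood class, and a partition of the classes that records connectivity. With $k$ classes there are about $n^k$ states. The difficulty is to combine two tables, which together involve $2k$ counters, in time close to $n^k$.

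In a $k$-expression, the two operands of a union share the same $k$ labels. We relax this sharing to a linear condition, namely that a certain alternating form vanishes on a subspace of codimension $k$. This defines the \emph{cost} of a node. A node of cost $k$ can be processed by polynomial multiplication in $k$ variables. Compressing matchings by linear changes of variables is in the spirit of the algorithms for low-rank permanents~\cite{Bar96} and hafnians~\cite{BGQ19}.

The relaxation also makes the best layout computable. Here we follow the strategy of Kwon's algorithm for module-width~\cite{Kwon26}, which adapts the dealternation method of~\cite{BP22,KS24}. Kwon shows that the number of classes is additive across a cut along suitable paths of a layout. We show that our rank term is additive as well.

\medskip
\paragraph{\bf Overview}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:partial} describes the states. Section~\ref{sec:forms} defines the cost and shows how to combine tables. Section~\ref{sec:algo} solves \HC{} on a given layout, and Section~\ref{sec:layout} finds the layout. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists what remains open.

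\section{Preliminaries}\label{sec:prelim}

We write $\bN=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. The support of a vector $d$ is $\supp(d)$. The all-ones vector is $\one$, the indicator vector of $U$ is $\one_U$, and $e_v=\one_{\{v\}}$. Throughout, $G=(V,E)$ is a simple graph with $n$ vertices. In Sections~\ref{sec:partial}--\ref{sec:algo} we assume $n\ge3$ and $k\le n$.

\medskip
\paragraph{\bf Clique-width.}
A $k$-expression builds a graph with labels in $[k]$ by four operations: creating a labeled vertex, taking a disjoint union, changing label $i$ to $j$, and adding all edges between two distinct labels. The clique-width of $G$ is the least $k$ for which a $k$-expression builds $G$. As usual, we assume that a given expression has $O(nk^2)$ operations.

\medskip
\paragraph{\bf Classes and layouts.}
For $S\subseteq V$ and $u,v\in S$, write $u\sim_S v$ if $u$ and $v$ have the same neighbors outside $S$. The equivalence classes are the \emph{classes of $S$}, and $\mu(S)$ is their number. If $S\subseteq S'$, then $u\sim_S v$ implies $u\sim_{S'}v$.

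A \emph{layout} of a set is a rooted tree whose leaves are the elements of the set and whose other nodes have two children. We identify a node with the set of leaves below it. The \emph{restriction} $T|_U$ is the layout of $U$ whose nodes are the non-empty sets $S\cap U$, for $S$ a node of $T$.

\medskip
\paragraph{\bf Alternating forms.}
A bilinear form $\Omega$ is \emph{alternating} if $\Omega(x,x)=0$ for all $x$. A subspace is \emph{isotropic} if $\Omega$ vanishes on it. We use the following standard facts. The rank of $\Omega$ is an even number $2r$. The largest isotropic subspaces have codimension $r$, and one can be found by Gaussian elimination. Every Gram matrix of $\Omega$ has a nonsingular principal submatrix of each even order up to $2r$.

\section{Partial solutions and auxiliary graphs}\label{sec:partial}

Fix a layout $T$ of $V$. A \emph{partial solution} of a node $S$ is a multiset $F$ of edges of $G[S]$ in which every vertex has degree at most two. Cycles are allowed, including those of length two. For a node $S'\subseteq S$, let $F[S']$ consist of the edges of $F$ inside $S'$. A vertex of $S'$ is \emph{open at $S'$} if its degree in $F[S']$ is less than two.

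The \emph{auxiliary graph} $\aux(F)$ has vertex set $S$. It contains the edges of $F$, and a \emph{link} $uv$ whenever $u\sim_{S'}v$ for a node $S'\subseteq S$ at which both $u$ and $v$ are open.

The next lemma plays the role that Kotzig's theorem on alternating Eulerian trails~\cite{Kot68} has in~\cite{BKK20}.

\begin{lemma}\label{lem:merge}
The graph $G$ is Hamiltonian if and only if $V$ has a partial solution $F$ in which all degrees are two and $\aux(F)$ is connected.
\end{lemma}
\begin{proof}
A Hamiltonian cycle is such a partial solution. Conversely, choose such an $F$ with the fewest cycles, and suppose that it has at least two. Some link $uu'$, arising at a node $S$, joins different cycles. There are edges $uv,u'v'\in F$ with $v,v'\notin S$. Since $u\sim_S u'$, both $uv'$ and $u'v$ are edges of $G$. Replacing $uv,u'v'$ by $uv',u'v$ merges the two cycles into one cycle $C$ and yields a partial solution $F'$.

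Consider any node $S'$. If $S'$ is contained in $S$ or disjoint from it, then $F'[S']=F[S']$. Otherwise $S'\supset S$. Then $u\sim_{S'}u'$, the sum of the degrees of $u$ and $u'$ inside $S'$ is unchanged, and all other degrees inside $S'$ are unchanged. In either case, the vertices outside $C$ keep their status, and a class of $S'$ that contained an open vertex of $C$ still contains one. So $\aux(F')$ is connected, a contradiction. Hence $F$ is a single cycle of length $n\ge3$.
\end{proof}

For a partial solution $F$ of $S$ and a class $c$ of $S$, let
\[
d_F(c)=\sum_{v\in c}\bigl(2-\deg_F(v)\bigr).
\]
The vertices of $c$ that are open at $S$ lie in one component of $\aux(F)$. The components therefore induce a partition $\Pi_F$ of $\supp(d_F)$. We call $F$ \emph{live} if every component of $\aux(F)$ contains a vertex open at $S$.

\begin{definition}
For a node $S\ne V$, the \emph{table} $\cT_S$ is the set of pairs $(d_F,\Pi)$, where $F$ is a live partial solution of $S$ and $\Pi$ is a partition of $\supp(d_F)$ that refines $\Pi_F$.
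\end{definition}

\section{Relations between clique-width and alternating forms}\label{sec:forms}

For $x,y\in\bQ^V$, let $\langle x,y\rangle=\sum x_uy_v$, summed over all ordered pairs $(u,v)$ with $uv\in E$. We regard $\bQ^S$ as the space of vectors supported on $S$, and we write $x_S$ for the projection of $x$ onto it. Let $K(S)$ consist of the vectors of $\bQ^S$ that sum to zero on every class of $S$.

\begin{definition}\label{def:cost}
Let $A,B\subseteq V$ be disjoint, possibly empty, and let $S=A\cup B$. Put
\[
\Omega_{A,B}(x,y)=\langle x_A,y_B\rangle-\langle y_A,x_B\rangle,
\qquad
\kappa(A,B)=\mu(S)+\tfrac12\rk\bigl(\Omega_{A,B}|_{K(S)}\bigr).
\]
We call $\kappa(A,B)$ the \emph{cost} of $(A,B)$. The \emph{width} of a layout is the largest cost of a pair of siblings.
\end{definition}

Since $K(S)$ has codimension $\mu(S)$ in $\bQ^S$, the cost is the least codimension in $\bQ^S$ of an isotropic subspace contained in $K(S)$. In a layout of width at most $k$, where $k\ge1$, every node has at most $k$ classes.

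\begin{lemma}\label{lem:expr}
The unions of a $k$-expression of $G$ form a layout of width at most $k$.
\end{lemma}
\begin{proof}
Consider a union with operands on $A$ and $B$, and let $\lambda$ be the labeling of $S=A\cup B$ at that moment. Later operations do not distinguish vertices with the same label. So such vertices lie in the same class of $S$. Moreover, there is a symmetric $0/1$ matrix $Q$ such that $a\in A$ and $b\in B$ are adjacent in $G$ exactly when $Q_{\lambda(a)\lambda(b)}=1$.

Let $\Lambda\colon\bQ^S\to\bQ^k$ sum the coordinates with each label. Its kernel lies in $K(S)$ and has codimension at most $k$. For $x,y\in\ker\Lambda$ we have $\Lambda x_B=-\Lambda x_A$ and $\Lambda y_B=-\Lambda y_A$. Hence
\[
\Omega_{A,B}(x,y)=-(\Lambda x_A)^{\top}Q\,\Lambda y_A+(\Lambda y_A)^{\top}Q\,\Lambda x_A=0.\qedhere
\]
\end{proof}

The cost can be read off the classes. Let $I$, $J$ and $L$ be the sets of classes of $A$, $B$ and $S$. Two classes $i\in I$ and $j\in J$ are either completely joined or non-adjacent, and we let $M_{ij}\in\{0,1\}$ record which. Let $\pi\colon\bQ^I\oplus\bQ^J\to\bQ^L$ add up the coordinates whose classes lie in the same class of $S$. Summing over the members of $I$ and $J$ maps $K(S)$ onto $\ker\pi$, and $\Omega_{A,B}$ is the pullback of
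\[
\Omega\bigl((a,b),(a',b')\bigr)=a^{\top}Mb'-a'^{\top}Mb .
\]
Therefore
\begin{equation}\label{eq:cost}
\kappa(A,B)=|L|+\tfrac12\rk\bigl(\Omega|_{\ker\pi}\bigr).
\end{equation}

For $\cA\subseteq\bN^I$ and $\cB\subseteq\bN^J$, let $\cA*\cB$ be the set of vectors $\pi(a,b)$, with $a\in\bN^I$ and $b\in\bN^J$, for which some $m\in\bN^{I\times J}$ satisfies
\[
\supp(m)\subseteq\supp(M),\qquad a+m\one\in\cA,\qquad b+m^{\top}\one\in\cB .
\]
One should think of $m_{ij}$ as the number of new edges between $i$ and $j$.

\begin{lemma}\label{lem:product}
Let $1\le|B|\le|A|$ and $\mu(A),\mu(B),\kappa(A,B)\le k$. Suppose that the vectors of $\cA$ and $\cB$ have coordinate sums at most $2|A|$ and $2|B|$, respectively. Given $M$ and $\pi$, we can compute $\cA*\cB$ in time $2^{O(k)}\,|B|\,n^k\log^{O(1)}n$.
\end{lemma}
\begin{proof}
For polynomials $g$ in the variables $(x_i)_{i\in I}$ and $h$ in the variables $(y_j)_{j\in J}$, define
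\[
\Phi(g,h)(z)=\Bigl[\exp\bigl(\partial_x^{\top}M\partial_y\bigr)\,g(x)h(y)\Bigr]_{(x,y)=\pi^{\top}z}.
\]
View $x^ay^b$ as a collection of tokens, one for each factor. The exponential operator sums, over all matchings of $x$-tokens with $y$-tokens allowed by $M$, the product of the unmatched tokens.

Take $g=\sum_{a\in\cA}x^a$ and $h=\sum_{b\in\cB}y^b$. Then $\cA*\cB$ is the set of exponents occurring in $\Phi(g,h)$. Each of $g,h$ has at most $(2n+1)^k$ monomials, and a pair of monomials has at most $(2n+1)^{2|B|}$ matchings. So the coefficients of $\Phi(g,h)$ are integers between $0$ and $(2n+1)^{2k+2|B|}$. It suffices to compute them modulo each of the first $2k+2|B|$ primes above $2n+1$. Fix such a prime $p$, which is $O(n\log n)$, and work over $\bF=\bF_p$.

\medskip\noindent\emph{A normal form.}
Over every field, $\ker\pi$ has the same basis of differences of unit vectors. The Gram matrix of $\Omega$ in this basis is integral, so its rank does not increase modulo $p$. By~\eqref{eq:cost}, we can find an isotropic subspace $Z\subseteq\ker\pi$ of codimension at most $k$ in $\bF^I\oplus\bF^J$.

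Let $Z_I=\{a\mid(a,0)\in Z\}$ and $Z_J=\{b\mid(0,b)\in Z\}$. Extend a basis of $Z_I\oplus Z_J$ to a basis of $Z$ by vectors $(u_l,-v_l)$, $l\in[c]$. The $u_l$ are independent modulo $Z_I$: if $\sum\lambda_lu_l\in Z_I$, then $\sum\lambda_l(u_l,-v_l)\in Z_I\oplus Z_J$. Likewise the $v_l$ are independent modulo $Z_J$.

Choose a basis of $\bF^I$ consisting of a basis of $Z_I$, the $u_l$, and further vectors. For $a\in\bF^I$, let $a_1$ and $a_2$ be its coordinate vectors on the last two groups. Define $b_1$ and $b_3$ for $b\in\bF^J$ in the same way, using $Z_J$ and the $v_l$. The map $(a,b)\mapsto(a_1+b_1,a_2,b_3)$ is surjective and has kernel $Z$. So its target has dimension at most $k$, and
\begin{equation}\label{eq:pi}
\pi(a,b)=\pi'(a_1+b_1,a_2,b_3)
\end{equation}
for a linear map $\pi'$.

As $Z$ is isotropic, the matrix $Q=(u_l^{\top}Mv_{l'})_{l,l'}$ is symmetric. For the same reason, $a^{\top}Mb=0$ if $a\in Z_I$ and $b_3=0$, and also if $a_2=0$ and $b\in Z_J$. Thus $a^{\top}Mb-a_1^{\top}Qb_1$ vanishes whenever $a_2=0$ and $b_3=0$. Hence there are linear maps $\alpha,\beta$ with
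\begin{equation}\label{eq:M}
a^{\top}Mb=a_1^{\top}Qb_1+a_2\cdot\beta(b)+\alpha(a)\cdot b_3 .
\end{equation}

\medskip\noindent\emph{The computation.}
Take blocks of variables $w_1,w_2,w_3$ of the sizes of $a_1,a_2,b_3$. There are at most $k$ variables in all. Write $\partial_1,\partial_2,\partial_3$ for the corresponding derivatives, and put $[\xi_1,\xi_2,\xi_3]=\exp(\xi_1\cdot w_1+\xi_2\cdot w_2+\xi_3\cdot w_3)$. We perform five steps.
\begin{enumerate}
\item Apply to $g$ and $h$ the linear substitutions that send $e^{a\cdot x}$ to $[a_1,a_2,\alpha(a)]$ and $e^{b\cdot y}$ to $[b_1,\beta(b),b_3]$.
\item Apply $\exp(-\frac12\partial_1^{\top}Q\partial_1)$ to both results.
\item Combine them by the bilinear product given on monomials by
\[
w_1^{i_1}w_2^{i_2}w_3^{i_3}\star w_1^{j_1}w_2^{j_2}w_3^{j_3}
=w_1^{i_1+j_1}\,\bigl(\partial_2^{j_2}w_2^{i_2}\bigr)\bigl(\partial_3^{i_3}w_3^{j_3}\bigr).
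\]
\item Apply $\exp(\frac12\partial_1^{\top}Q\partial_1)$.
\item Apply the linear substitution that sends $[\xi]$ to $e^{\pi'(\xi)\cdot z}$.
\end{enumerate}

These steps define a bilinear map, and we claim that it agrees with $\Phi$ whenever $\deg g+\deg h\le2n$. By comparing coefficients, it is enough to check this for $g=e^{a\cdot x}$ and $h=e^{b\cdot y}$, where $a,b$ are indeterminates and terms of degree above $2n$ in $(a,b)$ are discarded. These truncated exponentials obey the usual rules because $p>2n$. We have
\[
[\xi_1,\xi_2,\xi_3]\star[\eta_1,\eta_2,\eta_3]=e^{\xi_2\cdot\eta_2+\xi_3\cdot\eta_3}\,[\xi_1+\eta_1,\xi_2,\eta_3].
\]
Since $Q$ is symmetric, Steps 2 and 4 together contribute the factor $\exp(a_1^{\top}Qb_1)$. By~\eqref{eq:pi} and~\eqref{eq:M}, the output is $\exp(a^{\top}Mb+\pi(a,b)\cdot z)$, which is $\Phi(e^{a\cdot x},e^{b\cdot y})$.

\medskip\noindent\emph{Running time.}
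All polynomials have at most $k$ variables and degree at most $2n$. Two Laurent polynomials in $k$ variables with exponents in $[-2n,2n]$ can be multiplied in time $2^{O(k)}n^k\log^{O(1)}n$, by Kronecker substitution and fast univariate multiplication~\cite{GG13}. We reduce each step to $O(k^2)$ such products.

For Step 3, let $g_i$ and $h_j$ be the coefficients of the two operands, and multiply
\[
\sum_i g_i\,i_2!\,w_1^{i_1}w_2^{i_2}w_3^{-i_3}
\quad\text{by}\quad
\sum_j h_j\,j_3!\,w_1^{j_1}w_2^{-j_2}w_3^{j_3}.
\]
Discard the terms with a negative exponent, and divide the coefficient of $w^l$ by $l_2!\,l_3!$. Steps 2 and 4 each consist of $O(k^2)$ operators $\exp(\gamma\,\partial_s\partial_t)$, where $s,t$ are variables. Each of these is an instance of $\star$ with all variables in the second block.

Finally, after padding to $k$ variables, a linear substitution is a composition of $O(k^2)$ scalings, possibly by zero, and shears $s\mapsto s+\gamma t$. To apply a shear, multiply each term of degree $i$ in $s$ by $i!$, and multiply the polynomial by $\sum_{l\le2n}(\gamma t/s)^l/l!$. Then discard negative exponents and divide each term of degree $i$ in $s$ by $i!$.
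\end{proof}

\section{Hamiltonian Cycle problem}\label{sec:algo}

Let $T$ have width at most $k$. The table of a leaf has one entry, with $d=(2)$. Let $S$ be a node with children $A$ and $B$, and keep the notation $I,J,M,\pi$. A \emph{pattern} consists of
\begin{itemize}
\item a partition $\Pi_A$ of a subset $I'\subseteq I$ and a partition $\Pi_B$ of a subset $J'\subseteq J$,
\item a $0/1$ matrix $m^0\le M$ with at most $2k$ ones, all in $I'\times J'$, and
\item a set $U\subseteq I'\cup J'$.
\end{itemize}
There are $k^{O(k)}$ patterns for $k\ge2$. The matrix $m^0$ reserves some new edges, and $U$ reserves some edge ends that remain unused.

The graph $\Gamma$ of a pattern has vertex set $I'\cup J'$. Two vertices are adjacent if they share a block of $\Pi_A$ or $\Pi_B$, or form a pair in $\supp(m^0)$, or belong to $U$ and lie in the same class of $S$. Let $\cD=\pi(\one_U)+(\cA*\cB)$, where
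\begin{align*}
\cA&=\{a\in\bN^I\mid(a+m^0\one+\one_{U\cap I},\Pi_A)\in\cT_A\},\\
\cB&=\{b\in\bN^J\mid(b+(m^0)^{\top}\one+\one_{U\cap J},\Pi_B)\in\cT_B\}.
\end{align*}

\begin{lemma}\label{lem:rec}
If $S\ne V$, then $(d,\Pi)\in\cT_S$ if and only if some pattern satisfies the following.
\begin{enumerate}
\item Every component of $\Gamma$ meets $U$.
\item We have $d\in\cD$ and $\supp(d)=\supp(\pi(\one_U))$.
\item The partition $\Pi$ refines the partition of $\supp(d)$ induced, through $U$, by the components of $\Gamma$.
\end{enumerate}
If $S=V$, then $G$ is Hamiltonian if and only if, for some pattern, $U=\emptyset$, the graph $\Gamma$ is connected and $0\in\cD$.
\end{lemma}
\begin{proof}
Suppose that $d\in\cD$ for some pattern. This is witnessed by live partial solutions $F_A,F_B$ and a matrix $m$. Add to $F_A\cup F_B$ exactly $m_{ij}+m^0_{ij}$ edges between $i$ and $j$, for all $i,j$, keeping all degrees at most two. This is possible by the definitions of $\cA$ and $\cB$. We obtain a partial solution $F$ with $d_F=d$, in which every member of $U$ contains a vertex open at $S$.

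Map each member of $I'\cup J'$ to the component of $\aux(F)$ that contains its vertices open at $A$ or $B$. This map is onto because $F_A$ and $F_B$ are live. Adjacent vertices of $\Gamma$ have the same image. So, if (1)--(3) hold, then $F$ is live and $\Pi$ refines $\Pi_F$. If $S=V$, $d=0$ and $\Gamma$ is connected, then Lemma~\ref{lem:merge} applies.

Conversely, let $F$ be a live partial solution of $S$, or a Hamiltonian cycle if $S=V$. A component of $\aux(F[A])$ with no vertex open at $A$ would be a component of $\aux(F)$, different from $S$, with no vertex open at $S$. So $F[A]$ is live, and so is $F[B]$.

Take $\Pi_A=\Pi_{F[A]}$ and $\Pi_B=\Pi_{F[B]}$. Let $U$ consist of the members of $I\cup J$ that contain a vertex open at $S$. Let $m^0$ describe a maximal forest in the bipartite graph of pairs $(i,j)$ joined by an edge of $F$. Then $d_F\in\cD$, and the map above is a bijection between the components of $\Gamma$ and those of $\aux(F)$. The stated conditions follow.
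\end{proof}

\begin{theorem}\label{thm:dp}
Given $k\ge2$, a graph $G$ and a layout of width at most $k$, we can solve \HC{} in time $k^{O(k)}n^{k+1}\log^{O(1)}n$.
\end{theorem}
\begin{proof}
We compute the classes of all nodes in time $O(k^2n^2)$, by comparing representatives from the children. We then compute the tables bottom-up with Lemma~\ref{lem:rec}, calling Lemma~\ref{lem:product} once per pattern. A node with children $A,B$ takes time $k^{O(k)}\min(|A|,|B|)\,n^k\log^{O(1)}n$. A vertex lies in the smaller child of at most $\log_2n$ nodes, so the minima sum to at most $n\log_2n$.
\end{proof}

With Lemma~\ref{lem:expr}, this proves the second sentence of Theorem~\ref{thm:main}.

\section{Finding a layout}\label{sec:layout}

The first sentence of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:expr}, Theorem~\ref{thm:dp} and the next result.

\begin{theorem}\label{thm:layout}
There is a computable function $f$ such that, given $G$ and $k\ge1$, we can find a layout of width at most $k$, or conclude that none exists, in time $f(k)\cdot n^4$.
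\end{theorem}

We show that a layout can be rearranged to alternate only a bounded number of times between the two sides of a cut with few classes. It follows that one side can be replaced by a smaller equivalent graph, as in graph reduction algorithms~\cite{ACPS93}. We begin with two properties of the cost.

\begin{lemma}\label{lem:local}
Let $A,B\subseteq V$ be disjoint and let $S=A\cup B$.
\begin{enumerate}
\item Let $S'\subseteq S\cap W$, where $W\subseteq V$. Suppose that vertices of $S'$ in the same class of $S$ in $G$ are in the same class of $S'$ in $G[W]$. Then $\kappa_{G[W]}(A\cap S',B\cap S')\le\kappa_G(A,B)$.
\item We have $\kappa_G(A,B)>k$ if and only if $\kappa_{G[W]}(A\cap W,B\cap W)>k$ for some set $W$ of at most $(k+2)^2$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z\subseteq K(S)$ be isotropic of codimension $\kappa_G(A,B)$ in $\bQ^S$. Then $Z\cap\bQ^{S'}$ is isotropic, its codimension in $\bQ^{S'}$ is no larger, and it lies in the space $K(S')$ of $G[W]$.

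(2) One direction is (1) with $S'=S\cap W$. For the other, let $t=\min(\mu(S),k+1)$. Put into $W$ representatives of $t$ classes of $S$ and, for each two of them, a vertex outside $S$ that distinguishes them. If $t=k+1$, we are done. Otherwise $K(S)$ has a basis of vectors $e_u-e_{\bar u}$, where $\bar u$ represents the class of $u$. The Gram matrix has a nonsingular principal submatrix of order $2(k+1-t)$, and we add the corresponding vertices $u$ to $W$. The cost in $G[W]$ is then at least $k+1$, and $|W|\le t+\binom t2+2(k+1-t)\le(k+2)^2$.
\end{proof}

Let $(X,Y)$ be a partition of $V$. A \emph{template} is an ordered rooted tree in which every node has at most two children, and every node with at most one child is marked $X$ or $Y$. An \emph{$X$-filling} assigns a vertex of $X$ to each leaf marked $X$, and a possibly empty list of layouts of subsets of $X$ to each one-child node marked $X$. These vertices and subsets must partition $X$. We define $Y$-fillings in the same way.

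An $X$-filling and a $Y$-filling together define a layout of $V$. A leaf yields its vertex. A two-child node joins the layouts of its children under a new root. A one-child node starts from the layout of its child and joins to it the layouts in its list, one after another. We say that the resulting layout \emph{follows} the template. Its restriction to $Y$ depends only on the template and the $Y$-filling.

In the next proof, the treatment of side subtrees and the formula for $\mu$ correspond to~\cite[Lemmas~3.1 and~4.1]{Kwon26}. The reordering is a form of the typical-sequence argument of~\cite{BK96}.

\begin{lemma}\label{lem:dealt}
Let $\mu(X)+\mu(Y)\le h$, and let $T$ be a layout of width at most $k$. There is a layout $T'$ of width at most $k$ with $T'|_Y=T|_Y$ that follows a template with at most $2^{h^2+h+k+5}$ nodes.
\end{lemma}
\begin{proof}
Call the classes of $X$ and of $Y$ \emph{kinds}. Vertices of one kind lie on the same side and have the same neighbors on the other side. For $S\subseteq V$, let $\sigma(S)$ consist of
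\begin{itemize}
\item the kinds contained in $S$, and
\item the pairs (kind of $u$, kind of $v$) with $u\in S\cap X$, $v\in S\cap Y$ and $u\sim_Sv$.
\end{itemize}
Then $\sigma$ is monotone under inclusion, and $|\sigma(S)|\le h^2+h$.

Descend from the root as long as the current node has a child with the same value of $\sigma$. This gives a \emph{segment} $P_m\supset\dots\supset P_0$. If $P_0$ is not a leaf, then $\sigma$ is strictly smaller on both its children, and we start a new segment at each. There are at most $2^{h^2+h+1}$ segments. We keep the bottom node of each segment, together with its partition into children, and rebuild the rest.

Fix a segment and let $B_i=P_i\setminus P_{i-1}$. All sets between $P_0$ and $P_m$ have the same value of $\sigma$. In particular,
\begin{equation}\label{eq:outside}
\text{every vertex of $P_m\setminus P_0$ has the same kind as a vertex outside $P_m$.}
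\end{equation}
Let $S\subseteq B_i$ be a node of $T$ and let $u,v\in S\cap X$ with $u\sim_Sv$. By~\eqref{eq:outside}, $u$ and $v$ also have the same neighbors in $S\cap Y$, so $u\sim_{S\cap X}v$. By Lemma~\ref{lem:local}(1), the layout $T|_{B_i\cap X}$ has width at most $k$. The same holds for $T|_{B_i\cap Y}$. We shall join these layouts to $P_0$ in a suitable order. Put $P_{ij}=(P_i\cap X)\cup(P_j\cap Y)$.

\begin{claim}\label{claim:add}
There are $s,x_i,y_j,a_i,b_j\in\bN$, with $x_i\le k$, such that $\mu(P_{ij})=x_i+y_j-s$ and
\[
\kappa(P_{i'j'},P_{ij}\setminus P_{i'j'})=x_i+y_j-s+(i-i')a_i+(j-j')b_j
\]
whenever $i-i'$ and $j-j'$ belong to $\{0,1\}$.
\end{claim}
\begin{proof}
The set of kinds that occur outside $P_{ij}$ does not depend on $i$ or $j$. So the restriction of $\sim_{P_{ij}}$ to $P_i\cap X$ does not depend on $j$. Let $x_i\le\mu(P_i)$ be its number of classes, and let $K_i=K(P_{ij})\cap\bQ^X$. Define $y_j$ and $K'_j$ symmetrically.

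Call a class \emph{shared} if it meets both $X$ and $Y$. Call $(u,v)$ an \emph{old pair} if $u\in P_0\cap X$, $v\in P_0\cap Y$ and $u\sim_{P_0}v$. Let $S=P_{ij}$, and let $u'\in X$ and $v'\in Y$ lie in one class of $S$. As $\sigma(S)=\sigma(P_0)$, some old pair $(u,v)$ has the same kinds as $(u',v')$. The vertices $u,u'$ have the same neighbors in $Y$, and $u,v,v',u'$ all have the same neighbors in $X\setminus S$. Thus $u\sim_Su'$, so every shared class contains an old pair.

Two old pairs $(u,v)$ and $(u'',v'')$ lie in one class of $S$ exactly when $u,u''$ have the same neighbors in $Y\setminus S$ and $v,v''$ have the same neighbors in $X\setminus S$. This condition does not depend on $i$ or $j$. Hence the number $s$ of shared classes is constant, which gives the formula for $\mu$. Moreover,
\[
K(S)=(K_i\oplus K'_j)+R,
\]
where $R$ is spanned by the vectors $e_u-e_v$ of the old pairs.

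Let $A=P_{i'j'}$ and $B=S\setminus A$. The vertices of an old pair lie in $A$ and have the same neighbors in $B$. So $R$ is in the radical of $\Omega_{A,B}$.

Now let $\xi\in K_i$ and $\eta\in K'_j$. We have $\langle\xi,e_w\rangle=0$ for every $w\notin S$. For $w\in Y$, this value depends only on the kind of $w$, so by~\eqref{eq:outside} it also vanishes for $w\in B\cap Y$. Thus $\langle\xi,\eta_B\rangle=0$, and symmetrically $\langle\eta,\xi_B\rangle=0$. Therefore
\[
\Omega_{A,B}(\xi,\eta)=\langle\xi-\xi_B,\eta_B\rangle-\langle\eta-\eta_B,\xi_B\rangle=0 .
\]
The rank on $K(S)$ is thus the sum of the ranks on $K_i$ and on $K'_j$. The rank on $K_i$ depends only on $i$ and $i'$. It is $0$ if $i'=i$, and we call it $2a_i$ if $i'=i-1$. We define $b_j$ symmetrically.
\end{proof}

Since $T$ has width at most $k$, the claim gives
\begin{equation}\label{eq:diag}
x_0+y_0\le k+s,\qquad x_i+a_i+y_i+b_i\le k+s\quad(1\le i\le m).
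\end{equation}
We look for a monotone lattice path from $(0,0)$ to $(m,m)$. A horizontal step into $(i,j)$ joins $T|_{B_i\cap X}$, and is \emph{allowed} if $x_i+a_i+y_j\le k+s$. A vertical step into $(i,j)$ joins $T|_{B_j\cap Y}$, and is allowed if $x_i+y_j+b_j\le k+s$. Joins with an empty set are skipped. By the claim, allowed steps have cost at most $k$.

We can always go from $(i-1,i-1)$ to $(i,i)$ in two allowed steps. If $y_{i-1}\le y_i+b_i$, we go horizontally first. Otherwise we go vertically first, which is allowed because $x_{i-1}+y_i+b_i<x_{i-1}+y_{i-1}\le k+s$. In both cases the second step is allowed by~\eqref{eq:diag}.

Suppose that $x_p,\dots,x_q$ take at most $t$ distinct values. We show by induction on $t$ that an allowed path with at most $7(2^t-1)$ straight runs leads from $(p,p)$ to $(q,q)$. Let $i_1$ and $i_2$ be the first and last indices in $[p,q]$ at which $x$ is minimum. Let $j$ minimize $y$ on $[i_1,i_2]$. The three runs
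\[
(i_1,i_1)\to(i_1,j)\to(i_2,j)\to(i_2,i_2)
\]
are allowed by~\eqref{eq:diag}, since the vertical ones take place at the minimum of $x$ and the horizontal one at the minimum of $y$. Apply induction to the intervals $[p,i_1-1]$ and $[i_2+1,q]$, if they are non-empty, and connect each with two steps. This uses at most $2\cdot7(2^{t-1}-1)+7=7(2^t-1)$ runs.

We use this path with $p=0$, $q=m$ and $t=k+1$. Each run becomes a one-child node of the template, and $P_0$ becomes a leaf or a two-child node. So a segment contributes at most $2^{k+4}$ nodes. The non-empty intersections of the nodes of the layout with $Y$ are unchanged.
\end{proof}

Fix $w=2^k$. Let $H$ be a graph on $X$ with labels in $[w]$, and let $D$ be a graph on $Y$ with distinguished vertex subsets $N_1,\dots,N_w$. We obtain $H\bowtie D$ from their disjoint union by joining every vertex with label $i$ to all of $N_i$. In this graph, $\mu(X)+\mu(Y)\le w+2^w$. Call a template \emph{small} if it obeys the bound of Lemma~\ref{lem:dealt} for $h=w+2^w$.

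The \emph{type} of a pair $(A,B)$ of disjoint subsets of $X$ is the set of isomorphism classes of the labeled structures $(H[W],A\cap W,B\cap W)$ with $|W|\le(k+2)^2$. Fix $D$ and disjoint sets $A',B'\subseteq Y$. By Lemma~\ref{lem:local}(2), whether $\kappa(A\cup A',B\cup B')\le k$ in $H\bowtie D$ depends on $(H,A,B)$ only through this type.

Given an $X$-filling, let $X_t$ be the set of vertices that it places at or below the template node $t$. The \emph{profile} of the filling records the following, for each non-leaf node $t$.
\begin{itemize}
\item If $t$ has two children $t_1,t_2$: the type of $(X_{t_1},X_{t_2})$.
\item If $t$ is marked $Y$: the types of $(X_t,\emptyset)$ and $(\emptyset,\emptyset)$.
\item If $t$ is marked $X$, with child $t'$ and a list of layouts of $B_1,\dots,B_\ell$: the set of types of the pairs $(X_{t'}\cup B_1\cup\dots\cup B_{i-1},B_i)$, and separately the set of types of the sibling pairs within these layouts.
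\end{itemize}
The \emph{signature} of $H$ is the set of pairs formed by a small template and the profile of one of its $X$-fillings. It is computable from $H$. The number of signatures is at most a computable function $\Sigma$ of $k$.

\begin{lemma}\label{lem:replace}
Let $H$ and $H'$ have the same signature. If $H\bowtie D$ has a layout $T$ of width at most $k$, then $H'\bowtie D$ has a layout $T'$ of width at most $k$ with $T'|_Y=T|_Y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dealt}, we may assume that $T$ follows a small template. Keep the $Y$-filling, and replace the $X$-filling by a filling from $H'$ with the same profile. The restriction to $Y$ is unchanged.

Consider a sibling pair of the new layout. It arises at a two-child node, or when a layout from a list is joined, or inside a layout from a list. In each case the profile provides a sibling pair of $T$ with the same intersections with $Y$, whose intersections with the other side have the same type. So the new pair has cost at most $k$.
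\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
If $n\le2^\Sigma$, we try all layouts. Otherwise we use the algorithm of Hlin\v en\'y and Oum~\cite{HO08}. In time $f_0(k)\,n^3$, it finds a layout in which the adjacency matrix between every node and its complement has rank at most $k$ over $\bF_2$, or reports that there is none. This rank is at most the number of classes of the node, so in the latter case we reject. In the former case every node $S$ has at most $w$ classes, and numbering them turns $G[S]$ into a labeled graph.

Take a non-root node of height $\Sigma$ and a longest path down from it. Two nodes $X'\subsetneq X$ on this path give labeled graphs $H'$ and $H$ with the same signature, and $|X|\le2^\Sigma$. Write $G=H\bowtie D$, and recurse on the smaller graph $G'=H'\bowtie D$. By Lemma~\ref{lem:replace}, $G$ has a layout of width at most $k$ if and only if $G'$ does.

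Suppose that the recursion returns a layout $T'$. By Lemma~\ref{lem:replace}, $G$ has a layout $T$ of width at most $k$ with $T|_Y=T'|_Y$. Every node of $T$ has the form $S\cup X_0$, where $X_0\subseteq X$ and $S$ is empty or a node of $T'|_Y$. The children of this node split $S$ either trivially or as $T'|_Y$ does.

Process all sets of this form by increasing size. Mark a set if it is a singleton, or if it splits in this way into two marked sets with cost at most $k$. Then $V$ gets marked, and tracing back gives a layout of width at most $k$. There are $O(3^{|X|}n)$ splits to test. Marked sets have at most $k$ classes, so by~\eqref{eq:cost} each test takes time $k^{O(1)}n^2$. The recursion has depth at most $n$, and the bound follows.
\end{proof}

\section{A lower bound}\label{sec:lower}

We first encode linear equations as instances of \HC{}. The switch used below is a variant of the diamond gadget of Papadimitriou and Steiglitz~\cite{PS78}.

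\begin{lemma}\label{lem:equations}
Fix $k\ge9$. Consider $\ell\ge2$ equations $\sum_ja_{ij}y_j=t_i$ with $a_{ij},t_i\in\bN$, in unknowns $y_1,\dots,y_m\in\{0,1\}$. Suppose that every unknown occurs in at least one and at most three equations. Suppose also that each equation $i$ has a non-empty interval $I_i\subseteq[m]$ such that
\begin{itemize}
\item $I_i$ contains every $j$ with $a_{ij}\ne0$,
\item no $j$ lies in more than $k-2$ intervals, and
\item the intersection graph of the intervals is connected.
\end{itemize}
Then there is a graph with $n=O(\ell+\sum a_{ij}+\sum t_i)$ vertices that is Hamiltonian if and only if the system has a solution. The graph and a $k$-expression of it can be constructed in time $O(n^2)$.
\end{lemma}
\begin{proof}
A \emph{switch} consists of three paths on three vertices, with ends $\{u,v'\}$, $\{w,w'\}$ and $\{v,u'\}$, together with the edges $wv'$, $wu'$, $w'v$ and $w'u$. Only $u,u',v,v'$ will have further neighbors. A Hamiltonian cycle contains the three paths, one of $wv',wu'$, and one of $w'v,w'u$. Two of the four choices close a cycle of length six. In the other two, the switch is traversed by a single path, either from $u$ to $u'$ (it is \emph{on}) or from $v$ to $v'$ (it is \emph{off}).

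A \emph{chain} is a sequence of switches, with an edge from $v'$ in each switch to $v$ in the next. These vertices get no other outside neighbors. The first $v$ and the last $v'$ are the \emph{ends} of the chain. An edge between consecutive switches is used exactly when either of them is off. So all switches of a chain are in the same state.

We give colors in $[\ell]$ to some vertices. A switch has color $i$ if its vertices $u,u'$ do. The graph consists of the following parts.
\begin{itemize}
\item For each unknown $y_j$, choose an equation $i_j$ in which it occurs. Create a chain with $a_{ij}$ switches of color $i$, for every $i$, and one extra switch of color $i_j$. Give its ends color $i_j$. Let $m_i$ be the number of $j$ with $i_j=i$.
\item Choose a spanning tree $R$ of the intersection graph. For each edge $ii'$ of $R$, create two \emph{connectors}. Each is a path on three vertices whose ends have colors $i$ and $i'$.
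\item For each $i$, create an independent set $C_i$ of $t_i+m_i+\deg_R(i)$ vertices, and join it to all vertices of color $i$.
\end{itemize}

Given a Hamiltonian cycle, let $y_j=1$ if chain $j$ is on, and $y_j=0$ otherwise. Chain $j$ uses $2a_{ij}y_j$ edges to $C_i$, and two more if $i=i_j$. The connectors use $2\deg_R(i)$ edges to $C_i$. The total is $2|C_i|$, so equation $i$ holds.

Conversely, given a solution, traverse each chain in the corresponding state. This yields, for each $i$, exactly $t_i+m_i$ paths with both ends of color $i$. Follow a closed walk that traverses each edge of $R$ twice, using the connectors. It visits $i$ exactly $\deg_R(i)$ times. At one visit, alternate between $t_i+m_i+1$ vertices of $C_i$ and the paths of color $i$. At each other visit, use one remaining vertex of $C_i$. The result is a Hamiltonian cycle.

It remains to give the expression. Assign labels in $[k-2]$ to the colors so that intersecting intervals get different labels. Label $k-1$ is spare, and label $k$ is for finished vertices. A switch has nine vertices, so it can be built with any prescribed labeling. A chain is built one switch at a time, in its own subexpression. This needs at most three color labels, label $k$, and three temporary labels: one for the current last vertex $v'$, and two for the vertices $v,v'$ of the new switch.

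Now, for $j=1,\dots,m$, take the union with chain $j$ and with the connectors of all edges $ii'$ such that $j=\min(I_i\cap I_{i'})$. Uncolored vertices have label $k$. Then, for each $i$ with $\max I_i=j$, add $C_i$ with the spare label, join it to the label of color $i$, and change both labels to $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=k-3$, and assume without loss of generality that $\varepsilon\le1$. Let $\psi$ be a CNF formula with no empty clause, given with a path decomposition of width $p$. Put $b=\lceil(p+1)/q\rceil$. A \emph{slot} is a pair $(g,s)$ with $g\in[q]$ and $0\le s<b$. Greedily assign a slot to each variable, so that variables in a common bag get different slots. For each clause choose a bag containing its variables, and list the clauses $c_1,\dots,c_r$ in the order of these bags.

For each $j\in[r]$ and each slot $(g,s)$, introduce unknowns $y_{j,g,s}$ and $\bar y_{j,g,s}$. They stand for the variable with that slot in the bag of $c_j$, if there is one, and for its negation. For $j<r$, let $S_{j,g}$ be the set of $s$ such that the bags of $c_j$ and $c_{j+1}$ contain the same variable with slot $(g,s)$. Consider the equations
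\begin{align*}
E_{j,g}:&\quad\sum_{s=0}^{b-1}2^s\,(y_{j,g,s}+\bar y_{j,g,s}-1)=0,\\
E'_{j,g}:&\quad\sum_{s\in S_{j,g}}2^s\,(\bar y_{j,g,s}+y_{j+1,g,s}-1)=0\qquad(j<r).
\end{align*}
Let $\Lambda_j$ be the sum of the unknowns with index $j$ that stand for the literals of $c_j$, and of $|c_j|-1$ new slack unknowns. Add $2^b(\Lambda_j-|c_j|)$ to the left side of $E_{j,1}$.

Each bracket in the displayed sums lies in $\{-1,0,1\}$. So each sum has absolute value less than $2^b$, and it vanishes only if all its brackets do. The system therefore says that $\bar y=1-y$, that every variable has one value in all chosen bags containing it, and that $\Lambda_j=|c_j|$ for all $j$. It is solvable if and only if $\psi$ is satisfiable.

Group the unknowns into blocks $Y_{j,g}=\{y_{j,g,s}\}_s$ and $\bar Y_{j,g}=\{\bar y_{j,g,s}\}_s$, and put the slack unknowns of $c_j$ into $Y_{j,1}$. For $j=1,\dots,r$ in turn, list the blocks in the order
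\[
Y_{j,1},\dots,Y_{j,q},\ \bar Y_{j,q},\dots,\bar Y_{j,1}.
\]
Give $E_{j,g}$ the interval from $Y_{j,g}$ to $\bar Y_{j,g}$, and give $E'_{j,g}$ the interval from $\bar Y_{j,g}$ to $Y_{j+1,g}$, inclusive. The interval of $E_{j,1}$ contains all unknowns of $\Lambda_j$.

An unknown in a block with second index $g$ lies in at most two intervals with second index $g$, and in at most one for each other index. So it lies in at most $q+1=k-2$ intervals. It occurs in at least one and at most three equations. For fixed $g$, consecutive intervals meet, and the interval of $E_{1,1}$ meets that of every $E_{1,g}$.

After moving the constants to the right, we can thus apply Lemma~\ref{lem:equations}. It gives a graph with $n\le2^{p/q}|\psi|^{O(1)}$ vertices and a $k$-expression. The assumed algorithm then decides $\psi$ in time $O(n^{q-\varepsilon})\le2^{(1-\varepsilon/q)p}|\psi|^{O(1)}$.
\end{proof}

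\section{Conclusion}\label{sec:conclusion}

Under the Primal Pathwidth SETH and for every $k\ge9$, the optimal exponent for \HC{} on graphs of clique-width $k$ lies between $k-3$ and $k+1$. This holds whether or not a $k$-expression is given. We have not determined the additive constant, and closing this gap is the main remaining question.

The function $f$ in Theorem~\ref{thm:layout} is very large, because it comes from counting signatures. A direct dynamic program, like the one in~\cite{Kwon26}, might reduce it. It would also be interesting to know whether the same layouts give optimal exponents for counting Hamiltonian cycles, for \textsc{Directed Hamiltonian Cycle}, or for \textsc{Edge Dominating Set}.

\end{document}
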